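\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Br}{\operatorname{Br}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Common Cyclic Splitting Fields by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chapman, Florence and McKinnie: in characteristic $p$, finitely many symbol algebras of degree $p^m$ that are split by one field $F(\sqrt[p^m]{\beta})$ can be presented with one and the same Witt vector.
This vector is obtained in closed form, by applying Lagrange's interpolation formula to each slot.
The proof also replaces the $\mathbb{F}_p$-independent parameters of the original statement by arbitrary distinct ones.
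\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $p>0$.
A classical theorem of Albert describes the Brauer classes split by $F(\sqrt[p^m]{\beta})$: they are the symbols $[\omega,\beta)$, where $\omega$ is a Witt vector of length $m$.
Each of them thus has a cyclic splitting field, and one may ask for a field that serves several at once.
Draxl \cite{Draxl} found one for two quaternion algebras, and Chapman \cite{Chapman15} for two algebras of degree $p$.
Three algebras of degree $p$ were handled in \cite{Chapman19}, up to a prime-to-$p$ extension.
The general case is the main theorem of Chapman, Florence and McKinnie \cite[Theorem 4.7]{CFM}.
It presents $t+1$ such algebras as $[\omega,\beta-c_i)$ with a single $\omega$, where $c_0=0$ and $c_i=r_i^{p^{m+t-1}}$ for prescribed $\mathbb{F}_p$-independent $r_1,\dots,r_t$.
(The later note \cite{Chapman25} reproves one of its consequences, the cyclicity of tensor products, by other means.)

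The proof in \cite{CFM} corrects the given Witt vectors by terms linear in $\beta$.
This leads to $t$ simultaneous Artin--Schreier congruences in one unknown.
They are solved by elimination and induction on $t$, with an auxiliary proposition to carry the independence hypothesis through the induction.
The procedure is then run again for each further slot, on the output of the previous run.

We keep from \cite{CFM} the translates $\beta-c_i$ and the passage to high Frobenius powers, but we use polynomials of degree $t$ in $\beta$.
No congruences are then left to solve.
Symbols obey a remainder theorem, $[f(\beta),\beta-c)=[f(c),\beta-c)$, for suitable Witt vectors $f$ of polynomials (Lemma \ref{remainder}).
So it is enough to let $f$ take the right value at each $c_i$ and to put $\omega=f(\beta)$.
This is Theorem \ref{main}, and the theorem of \cite{CFM} is a special case (Corollary \ref{original}).

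The closest precedent for Lemma \ref{remainder} is due to Beli \cite[Lemma 2.2(ii)]{Beli}, who shows that $[\omega,b)=0$ when the slots of $\omega$ lie in $bk[b]$ for a \emph{perfect} subfield $k$.
The reduction to monomials and the computation on a monomial are the same as there.
Our coefficients need not lie in a perfect subfield, and a bound on degrees takes the place of that hypothesis.
We prove the lemma in full.
Apart from the rules for Witt vectors and symbols, the only input to Theorem \ref{main} is Albert's theorem on a single algebra, which is also the starting point of \cite{CFM}.

\section{Preliminaries}

Throughout, $\operatorname{char}(F)=p>0$ and $m\geq 1$.
For a commutative $\mathbb{F}_p$-algebra $R$, let $W_m(R)$ be the group of Witt vectors $\omega=(\omega_0,\dots,\omega_{m-1})$; note that the slots are numbered from $0$.
When $q$ is a power of $p$, we put $\omega^q=(\omega_0^q,\dots,\omega_{m-1}^q)$.
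We write $V_j(z)$ for the vector with $z$ in slot $j$ and zeros elsewhere.
The following facts are standard (see \cite{Witt}):
\begin{itemize}
\item[(W1)] Slot $j$ of $x\pm y$ is a polynomial over $\mathbb{Z}$ in the slots of $x$ and $y$. It is homogeneous of weight $p^j$ when $x_i$ and $y_i$ are given weight $p^i$.
\item[(W2)] The vectors that vanish before slot $j$ form a subgroup. It is killed by $p^{m-j}$, and slot $j$ is additive on it.
\end{itemize}

For $\omega\in W_m(F)$ and $b\in F^\times$, the symbol algebra $[\omega,b)_{p^m,F}$ has as generators an element $y$ and the commuting slots of a vector $\theta$, with relations $\theta^p-\theta=\omega$, $y^{p^m}=b$ and $y\theta y^{-1}=\theta+V_0(1)$.
It is central simple of degree $p^m$.
It is split by $F(\sqrt[p^m]{b})$, and also by the field $F_\omega$ generated by a solution of $\theta^p-\theta=\omega$ in a separable closure.
The extension $F_\omega/F$ is cyclic of degree dividing $p^m$.

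We denote the class of this algebra by $[\omega,b)$ and write $\Br(F)$ additively.
We use the usual symbol relations (see \cite{Witt}, or \cite[Section 1 and Lemma 2.2(i)]{Beli}); they are the defining relations of the Kato--Milne group $\operatorname{H}^2_{p^m}(F)$:
\begin{itemize}
\item[(S1)] $[\omega,b)$ is a homomorphism in each variable;
\item[(S2)] $[\omega^p,b)=[\omega,b)$;
\item[(S3)] $[V_j(z),z)=0$ for $z\in F^\times$.
\end{itemize}

\begin{thm}[{\cite[Chapter VII, Theorem 28]{Albert}; see also \cite[Theorem 9.1.1]{GS}}]\label{albert}
Let $b\in F^\times$. Every class in $\Br(F)$ that is split by $F(\sqrt[p^m]{b})$ equals $[\omega,b)$ for some $\omega\in W_m(F)$.
\end{thm}

\section{Common Splitting Fields}

Fix an integer $e\geq 1$, and set
$$q=p^{m+e-1},\qquad k=F^q=\{x^q : x\in F\}.$$
A vector $f\in W_m(k[X])$ can be evaluated, slot by slot, at any $x\in F$.
The map $f\mapsto f(x)\in W_m(F)$ is additive, since it is induced by a ring homomorphism.

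\begin{lem}[{cf.\ \cite[Lemma 2.2(ii)]{Beli}}]\label{remainder}
Let $\beta\in F$ and $c\in k$ with $c\neq\beta$.
If $f\in W_m(k[X])$ satisfies $\deg f_j<p^{e+j}$ for all $j$, then
$$[f(\beta),\beta-c)=[f(c),\beta-c).$$
\end{lem}

\begin{proof}
By (W1), the vectors that satisfy the degree bounds form a group.
It is generated by the vectors
$$V_j\bigl(a(X-c)^n\bigr),\qquad a\in k^\times,\quad 0\leq j<m,\quad 0\leq n<p^{e+j},$$
because, by (W2), the first nonzero slot of any element can be cleared by subtracting such vectors.
Both sides of the identity are additive in $f$, so we may assume that $f$ is a generator.
If $n=0$, then $f(\beta)=f(c)$.
If $n>0$, then $f(c)=0$, and we must show that $[V_j(ab^n),b)=0$, where $b=\beta-c$.

Write $n=p^su$ with $p\nmid u$.
As $s\leq e+j-1$, the integer $p^{m-j+s}$ divides $q$, so $a=x^{p^{m-j+s}}$ for some $x\in F^\times$.
Thus $ab^n=z^{p^s}$ with $z=x^{p^{m-j}}b^u$.
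Since $p^{m-j}V_j(z)=0$, the relations (S3), (S1) and (S2) give in turn
$$0=[V_j(z),z)=u\,[V_j(z),b)=u\,[V_j(ab^n),b).$$
The class $[V_j(ab^n),b)$ is killed by $p^m$ as well as by $u$, so it is zero.
\end{proof}

\begin{thm}\label{main}
Let $A_0,\dots,A_t\in\Br(F)$ be split by $F(\sqrt[p^m]{\beta})$, where $\beta\in F$ and $t<p^e$.
Let $c_0,\dots,c_t$ be distinct elements of $k\setminus\{\beta\}$.
Then there is a vector $\omega\in W_m(F)$ with $A_i=[\omega,\beta-c_i)$ for all $i$.
\end{thm}

\begin{proof}
Each $c_i$ is a $p^m$th power, so $F(\sqrt[p^m]{\beta-c_i})=F(\sqrt[p^m]{\beta})$.
By Theorem \ref{albert}, $A_i=[\eta_i,\beta-c_i)$ for some $\eta_i\in W_m(F)$.
Lagrange interpolation over $k$, in each slot separately, gives $f\in W_m(k[X])$ with slots of degree at most $t$ and with $f(c_i)=\eta_i^q$ for all $i$.
Put $\omega=f(\beta)$.
By Lemma \ref{remainder} and (S2),
\[
[\omega,\beta-c_i)=[f(c_i),\beta-c_i)=[\eta_i^q,\beta-c_i)=A_i.\qedhere
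\]
\end{proof}

\begin{cor}[{\cite[Theorem 4.7]{CFM}}]\label{original}
Let $t\geq 1$, and suppose that $F(\sqrt[p^m]{\beta})$ splits the symbol algebras $A_0,\dots,A_t$ of degree $p^m$.
For any $\mathbb{F}_p$-independent $r_1,\dots,r_t\in F$, some $\omega\in W_m(F)$ satisfies
$$A_0\cong[\omega,\beta)_{p^m,F}\quad\text{and}\quad A_i\cong[\omega,\beta-r_i^{p^{m+t-1}})_{p^m,F}\quad(1\leq i\leq t).$$
\end{cor}

As in \cite{CFM}, the right-hand entries are understood to be nonzero, so that the symbols are defined. This is automatic unless $F(\sqrt[p^m]{\beta})=F$.

\begin{proof}
Since $t<p^t$, Theorem \ref{main} applies with $e=t$ and the distinct elements $c_0=0$ and $c_i=r_i^{p^{m+t-1}}$.
Brauer equivalent algebras of equal degree are isomorphic.
\end{proof}

\begin{rem}
If $A_i=[\eta_i,\beta-c_i)$ with $\eta_i=(\eta_{i,0},\dots,\eta_{i,m-1})$, then the common vector is given by
$$\omega_j=\sum_{i=0}^t \eta_{i,j}^{\,q}\prod_{\ell\neq i}\frac{\beta-c_\ell}{c_i-c_\ell}\qquad(0\leq j<m).$$
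The operations here are those of the field $F$, and slot $j$ of $\omega$ involves only slot $j$ of the $\eta_i$.
For instance, take $e=1$, $c_0=0$, $c_1=1$ and $\beta\neq 0,1$.
Then $[\eta,\beta)$ and $[\xi,\beta-1)$ can both be written with the vector whose slots are $\eta_j^{p^m}(1-\beta)+\xi_j^{p^m}\beta$.
\end{rem}

\begin{rem}
By Theorem \ref{main}, the $r_i$ in Corollary \ref{original} need only be distinct and nonzero, and the exponent $p^{m+t-1}$ may be replaced by $p^{m+\lfloor\log_p t\rfloor}$.
Distinctness cannot be dropped, since $c_i=c_\ell$ would force $A_i=A_\ell$.
\end{rem}

\begin{rem}\label{degree}
The field $F_\omega$ splits every $A_i$, and it is cyclic of some degree $p^d\leq p^m$.
If one of the $A_i$ has index $p^m$, then $d=m$.
If at least one is nonsplit, then $d\geq 1$, and $F_\omega$ can be enlarged to a cyclic field of degree exactly $p^m$.
Indeed, by \cite{Witt} the cyclic extensions of degree $p^d$ are the fields $F_\xi$ with $\xi\in W_d(F)$ and $\xi_0$ not of the form $x^p-x$, and it suffices to append $m-d$ zeros to $\xi$.
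If all the $A_i$ are split, any cyclic extension of degree $p^m$ will do, provided that $F$ has one.
\end{rem}

\section{Algebras of Arbitrary Degrees}

The proof of the main theorem is complete.
For the reader's convenience we also derive its application in \cite{CFM} to arbitrary symbol algebras.
The additional step is Albert's norm argument, for which we claim no novelty.

\begin{prop}[{cf.\ \cite[9.1.9 and 9.1.11]{GS}, \cite[Proposition 4.2]{CFM}}]\label{inseparable}
Suppose that $F$ is infinite.
Let $K=F(\alpha)$ with $\alpha^{p^r}\in F$, and let $A=[\eta,\gamma)_{p^n,F}$.
Then $K$ is contained in a splitting field $F(y)$ of $A$ with $y^{p^{r+n}}\in F$.
\end{prop}

\begin{proof}
Write $F_\eta=F(\lambda)$, and let $g$ be the minimal polynomial of $\lambda$ over $F$.
It is separable, so after adding an element of $F$ to $\alpha$ we may assume that $g(\alpha)g'(\alpha)\neq 0$.
Put $z=\gamma g(\alpha)$.
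Then $\alpha$ is a simple root of $\gamma g(X)-z$.
It is therefore both separable and purely inseparable over $F(z)$, which gives $F(z)=K$.
As $K/F$ is purely inseparable, $g$ stays irreducible over $K$, and $g(\alpha)$ is the norm of $\alpha-\lambda$ from $K(\lambda)$ to $K$.
Hence $A\otimes K\cong[\eta,z)_{p^n,K}$, and we can take $y=\sqrt[p^n]{z}$.
\end{proof}

\begin{cor}[{\cite[Corollary 4.8]{CFM}}]
Let $A_0,\dots,A_t$ be symbol algebras over $F$ of degrees $p^{m_0},\dots,p^{m_t}$, and put $m=m_0+\dots+m_t$.
They are all split by one cyclic extension of degree dividing $p^m$.
The degree can be taken to be exactly $p^m$, unless $F$ has no cyclic extension of that degree, in which case all the $A_i$ are split.
\end{cor}

\begin{proof}
Over a finite field all the $A_i$ are split, so let $F$ be infinite.
Starting from $K=F$ and applying Proposition \ref{inseparable} to each $A_i$ in turn, we get a common splitting field $F(\sqrt[p^m]{\beta})$.
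Choose $e\geq 1$ with $t<p^e$.
The field $k$ is infinite, so it contains elements $c_0,\dots,c_t$ as in Theorem \ref{main}.
That theorem and Remark \ref{degree} give the result.
\end{proof}

\begin{thebibliography}{CFM20}

\bibitem[Alb68]{Albert}
A.~A. Albert, \emph{Structure of Algebras}, Amer. Math. Soc. Colloq. Publ. 24, American Mathematical Society, 1968.

\bibitem[Bel17]{Beli}
C.-N. Beli, \emph{A representation theorem for the $p^n$ torsion of the Brauer group in characteristic $p$}, arXiv:1711.00980, 2017.

\bibitem[Cha15]{Chapman15}
A.~Chapman, \emph{Common subfields of $p$-algebras of prime degree}, Bull. Belg. Math. Soc. Simon Stevin 22 (2015), 683--686.

\bibitem[Cha19]{Chapman19}
A.~Chapman, \emph{Linkage of sets of quaternion algebras in characteristic 2}, arXiv:1911.03334, 2019.

\bibitem[Cha25]{Chapman25}
A.~Chapman, \emph{The cyclicity of tensor products of cyclic $p$-algebras}, arXiv:2510.18421, 2025.

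\bibitem[CFM20]{CFM}
A.~Chapman, M.~Florence and K.~McKinnie, \emph{Common splitting fields of symbol algebras}, arXiv:2012.07496, 2020.

\bibitem[Dra75]{Draxl}
P.~Draxl, \emph{\"Uber gemeinsame separabel-quadratische Zerf\"allungsk\"orper von Quaternionenalgebren}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1975), 251--259.

\bibitem[GS17]{GS}
P.~Gille and T.~Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, second edition, Cambridge University Press, 2017.

\bibitem[Wit37]{Witt}
E.~Witt, \emph{Zyklische K\"orper und Algebren der Charakteristik $p$ vom Grad $p^n$}, J. Reine Angew. Math. 176 (1937), 126--140.

\end{thebibliography}

\end{document}
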